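\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\mst}{\mathrm{mst}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fc}{\mathcal{F}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\begin{document}
\title{Improved Approximation Algorithms for the Swapping Problem,
Stacker Crane, and Bipartite TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximating Swapping, Stacker Crane, and Bipartite TSP}
\institute{}
\maketitle

\begin{abstract}
In the swapping problem, a vehicle of unit capacity has to rearrange objects of
$m$ types in a metric along a shortest route. Objects of the same type are
interchangeable, and $m$ is part of the input. Up to the minute gains for metric
TSP, the best ratio has been $\frac52$ since Anily and Hassin introduced the
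problem in 1992. For the non-preemptive problem we give a deterministic
polynomial-time algorithm with ratio $\frac{13}6+\eps$. The same method gives
$\frac{19}{11}+\eps$ for the stacker crane problem, improving the ratio $\frac95$
of Frederickson, Hecht and Kim (1978), and $\frac{15}8+\eps$ for bipartite TSP,
improving the ratio $2$ known since the 1990s.

Our algorithms first route the objects and then connect the routes by a forest.
Alimi and Ruderer [arXiv 2026] bounded such a forest, for paths with prescribed
endpoints, by following the components of cheap edges through all thresholds. We
prove a \emph{threshold connection bound for routings}, in which sources may be
matched freely to sinks. Independent sampling is not available here, and we use
local search over alternating cycles instead. The difficulty is that a cycle may
claim a reward for the same component many times. We show that repetitions at
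long range can be cut away cheaply until only two remain, and that repetitions at
short range can be excluded by a dynamic program.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{swapping problem}~\cite{AH}, every point of a finite metric holds at
most one object and requests at most one object, of a different type. There are
$m$ types, and each is requested as often as it is present. A vehicle that
carries one object at a time starts and ends empty at a depot, and we want a
shortest route that satisfies all requests. We study the \emph{non-preemptive}
problem, in which an object is unloaded only at its final position. A point may
receive its new object before the old one is collected.

Two special cases are classical problems in their own right. If every type has a
single object, we obtain the \emph{stacker crane problem}~\cite{FHK}, or
dial-a-ride with unit capacity. If $m=1$ and there is no depot, we obtain
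\emph{bipartite TSP}, which asks for a cheapest Hamiltonian cycle that alternates
between two given sets of equal size. Both contain metric TSP.

Anily and Hassin~\cite{AH} gave ratio $\frac52$ for the swapping problem, with or
without preemption. They compute a cheapest matching for every type and patch the
resulting cycles as in the algorithm of Christofides and
Serdyukov~\cite{Christofides,Serdyukov}. For the stacker crane problem,
Frederickson, Hecht and Kim~\cite{FHK} obtained $\frac95$ as the better of two
algorithms. For bipartite TSP, Chalasani and Motwani~\cite{CM} and Frank, Korte,
Triesch and Vygen~\cite{FKTV} obtained $2$ by matroid intersection. To our
knowledge these are the best published ratios, except for the tiny amounts gained
by substituting a better algorithm for metric TSP~\cite{KKO}. Recent progress on
these problems concerns larger vehicle capacities~\cite{HZ,ZX}.

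Ordered TSP was stuck near $\frac52$ for a similar reason: one paid separately
for the prescribed paths and for a spanning tree. Armbruster, Mnich and
N\"agele~\cite{AMN} and B\"ohm, Friggstad, M\"omke and Spoerhase~\cite{BFMS}
overcame this by sampling one tree per pair of endpoints. Alimi and
Ruderer~\cite{AR} kept only the paths of these trees and reached $1.791$ with
their threshold connection bound. All three analyses rely on the endpoints being
paired in advance.

\subsection{Our results}

Let $\OPT$ be the optimum value, and let $\eps>0$ be any constant.

\begin{theorem}\label{thm:swap}
The non-preemptive swapping problem has a deterministic polynomial-time
$(\frac{13}6+\eps)$-approximation algorithm.
\end{theorem}

\noindent Here $\frac{13}6<2.167$. Adding an $\alpha$-approximate TSP tour to the
matchings gives ratio $1+\alpha$, which would match this only for
$\alpha=\frac76$. In the two special cases we obtain more.

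\begin{theorem}\label{thm:crane}
The stacker crane problem has a deterministic polynomial-time
$(\frac{19}{11}+\eps)$-approximation algorithm, where $\frac{19}{11}<1.728$.
\end{theorem}

\begin{theorem}\label{thm:bip}
Bipartite TSP has a deterministic polynomial-time
$(\frac{15}8+\eps)$-approximation algorithm.
\end{theorem}

\noindent All three results follow from Theorem~\ref{thm:threshold}. The
guarantees are relative to $\OPT$ and do not bound an integrality gap. The
exponent of the running time is polynomial in $1/\eps$. We do not improve the
ratio for the swapping problem with preemption.

\subsection{Overview of the techniques}\label{sec:overview}

A route consists of one integral flow for each type and one for the empty
vehicle. We call such a family of flows a \emph{routing}. Any routing $A$ can be
completed to a route by adding a forest that makes it connected and correcting
the parities of that forest. Let $f(A)$ be the cost of the cheapest such forest.
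The ratio $\frac52$ comes from the separate bounds $\OPT$, $\OPT$ and $\OPT/2$ on
the routing, the forest and the parity correction. We compute a routing with
\begin{equation}\label{eq:intro}
 c(A)+f(A)\;\le\;(1+\eps)\,\OPT+\tfrac23\,f(\emptyset).
\end{equation}

\paragraph{Thresholds in place of a fixed tree.} As in~\cite{AR}, we write $f(A)$
as an integral over thresholds $t$. New arcs earn a reward at threshold $t$ when
they join components formed by $A$ and the edges cheaper than $t$. We cannot
sample the paths of one type independently, since they must end at distinct
sinks. We therefore improve $A$ along alternating cycles. The reward of a cycle
is an integral of graphic ranks, and we do not know how to optimize it exactly.

\paragraph{Cutting at long range.} We relax the reward. At each threshold, a
closed walk is divided into blocks, and its rewarded arcs need to form a forest
only within each block. If three blocks meet the same component, we cut the walk
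there into three closed walks, paying three times the diameter of the component.
There are fewer such cuts than blocks, even when all thresholds are treated
together. Afterwards at least half of the claimed reward is real.

\paragraph{Searching at short range.} Only $O(\log n)$ thresholds matter.
Consequently, components whose diameter exceeds the threshold by more than a
logarithmic factor carry little reward. Blocks with $O(\log n)$ rewarded arcs are
thus long enough to pay for the cuts. They are also short enough to be handled in
polynomial time by representative families, provided that the blocks of different
thresholds are suitably nested.

\paragraph{What is standard and what is new.} The plan of keeping only the arcs
needed for routing and analyzing the reconnection on threshold components is
from~\cite{AR}, which builds on~\cite{AMN,BFMS}. The warm-up in
Section~\ref{sec:threshold} is the usual local-search analysis for submodular
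functions~\cite{FNW}. Traub and Zenklusen~\cite{TZ} used local search with large
moves found by dynamic programming in network design. The pruning in our dynamic
program is the rank-based method of~\cite{BCKN,FLPS,Lovasz}, with a truncation as
in~\cite{GR,LMPS}. Lemma~\ref{lem:short} is from~\cite{FHK}, and the tree in
Section~\ref{sec:bip} is from~\cite{CM,FKTV}. The block relaxation, the cutting
lemma, and the nesting that keeps the search polynomial are new.

\section{Preliminaries}\label{sec:prelim}

Let $(V,c)$ be a rational metric on $n\ge2$ vertices, possibly with zero
distances, and let $\mst$ be the cost of a minimum spanning tree. Collections of
arcs or edges are multisets, and connectivity ignores directions.

\paragraph{The three problems in common form.} Using colocated copies, we write
$V$ as the disjoint union of sets $P_i$ of \emph{pickups} and $D_i$ of
\emph{deliveries}, where $|P_i|=|D_i|$ for $i=1,\dots,m$. A depot becomes a
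colocated pickup and delivery of a type of its own. A \emph{tour} is a directed
Hamiltonian cycle in which the successor of every vertex of $P_i$ lies in $D_i$.
Its other arcs, the \emph{empty legs}, lead from deliveries to pickups. In all
three problems we seek a cheapest tour.

\paragraph{Scaling.} Let $d\le\OPT$ be the diameter of the metric; we may assume
$d>0$. Put $\eta=\eps d/n$ and replace $c(u,v)$ by
$\lfloor c(u,v)/\eta\rfloor+1$ for $u\ne v$. This is a metric, and multiplying it
by $\eta$ overestimates the cost of any tour by at most $\eps\,\OPT$. From now on
we therefore assume that all distances are positive integers bounded by a
polynomial in $n$.

\paragraph{Routings.} A \emph{commodity} $i$ is a set $V_i\subseteq V$ with a
vector $b_i\in\{-1,0,1\}^{V_i}$ of sum zero. A \emph{routing} $A$ of a family of
commodities contains, for each $i$, a multiset $A_i$ of arcs between distinct
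vertices of $V_i$ such that out-degree minus in-degree equals $b_i$. We also
write $A$ for the union of the $A_i$. A cheapest routing $A^\circ$ is found by
minimum-cost flow computations.

An instance has commodities $0,\dots,m$. For $i\ge1$, let $V_i=P_i\cup D_i$, with
$b_i=1$ on $P_i$ and $b_i=-1$ on $D_i$. Commodity $0$ is the empty vehicle:
$V_0=V$, with $b_0=1$ on deliveries and $b_0=-1$ on pickups. Every tour is a
routing of these commodities. Appendix~\ref{app:completion} proves the following
converse.

\begin{lemma}[Completion]\label{lem:completion}
Let $A$ be a routing of the commodities $0,\dots,m$, and let $K$ be an edge set
such that $(V,A\cup K)$ is connected. Then a tour of cost at most
$c(A)+c(K)+\min\{c(K),\frac12\OPT\}$ can be found in polynomial time.
\end{lemma}

\section{Connecting what the routing misses}\label{sec:threshold}

In this section the commodities are arbitrary, and we are also given a set $F$ of
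\emph{free} edges. For a multiset $B$ of arcs, let $f(B)$ be the minimum cost of
an edge set $K$ such that $(V,F\cup B\cup K)$ is connected. We put
\[
 \Gamma=c(F)+c(A^\circ)+3\,\mst .
\]
For $t>0$, let $H_t(B)=(V,\,F\cup B\cup\{e:c_e<t\})$, and let $\kappa_t(B)$ be its
number of components. The next lemma is the form of Kruskal's formula used
in~\cite{AR}, adapted to our setting.

\begin{lemma}\label{lem:kruskal}
We have $f(B)=\int_0^\infty(\kappa_t(B)-1)\,dt$. Hence
\[
 f(A)-f(A\cup B)=\int_0^\infty r_t(B)\,dt,
\]
where $r_t(B)$ is the graphic rank of $B$ after contracting the components of
$H_t(A)$. This difference is subadditive in $B$ and does not increase when arcs
are added to $A$.
\end{lemma}

\begin{proof}
Started from $F\cup B$, Kruskal's algorithm selects exactly $\kappa_t(B)-1$ edges
of cost at least $t$. Integration gives the first formula, and
$r_t(B)=\kappa_t(A)-\kappa_t(A\cup B)$ gives the second. Rank is subadditive and
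does not increase under contraction.\qed
\end{proof}

\paragraph{Warm-up: exact local search.} Fix $\lambda\in(0,2]$ and consider the
potential $\Phi(A)=c(A)+\lambda f(A)$. Let $A$ be the current routing, number its
arcs $a_1,a_2,\dots$, and define the \emph{prices}
\[
 \pi(a_s)=f(\{a_1,\dots,a_{s-1}\})-f(\{a_1,\dots,a_s\}).
\]
They sum to $f(\emptyset)-f(A)$. For $S\subseteq A$ and every $B$,
\begin{equation}\label{eq:price}
 f((A\setminus S)\cup B)\;\le\;f(A\cup B)+\pi(S).
\end{equation}
Indeed, put the arcs of $S$ back in increasing order. When $a_s$ returns, all of
$a_1,\dots,a_{s-1}$ are present, so $f$ drops by at most $\pi(a_s)$ by
Lemma~\ref{lem:kruskal}.

The \emph{steps} of commodity $i$ are of two kinds. For distinct $u,v\in V_i$
there is a \emph{forward} step from $u$ to $v$ of cost $c(u,v)$. For each copy of
an arc $a=(u,v)$ in $A_i$ there is a \emph{backward} step from $v$ to $u$ of cost
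$-c(a)+\lambda\pi(a)$. A \emph{walk} uses steps of a single commodity, and
$\cost(\cdot)$ is the sum of its step costs. A \emph{cycle} is a closed walk that
repeats no vertex.

Write $g(B)=f(A)-f(A\cup B)$, and for a cycle $C$ let $g(C)$ be the value of $g$
on its forward steps. Adding the forward steps of $C$ to $A$ and deleting the
arcs of its backward steps gives a routing $A'$. By~\eqref{eq:price},
\begin{equation}\label{eq:move}
 \Phi(A')-\Phi(A)\;\le\;\cost(C)-\lambda g(C).
\end{equation}
We call $C$ \emph{improving} if the right side is negative.

Let $O$ be any routing. For each commodity, the arcs of $O$, taken as forward
steps, and all backward steps form a digraph with equal in- and out-degrees.
These digraphs decompose into a family $\mathcal C(O)$ of cycles, and
\begin{equation}\label{eq:sum}
 \sum_{C\in\mathcal C(O)}\cost(C)=c(O)+\lambda f(\emptyset)-\Phi(A).
\end{equation}
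If no cycle is improving, then subadditivity gives
$\Phi(A)+\lambda g(O)\le c(O)+\lambda f(\emptyset)$. Our main theorem achieves
this in polynomial time with $g(O)/2$ in place of $g(O)$.

\begin{theorem}[Threshold connection bound for routings]\label{thm:threshold}
Fix rationals $\lambda\in(0,2]$ and $\eps\in(0,1]$. In time polynomial in
$\Gamma$ and the input size, we can deterministically compute a routing $A$ such
that every routing $O$ satisfies
\[
 c(A)+\lambda f(A)+\frac\lambda2\bigl(f(A)-f(A\cup O)\bigr)
 \;\le\;c(O)+\lambda f(\emptyset)+3\eps\Gamma .
\]
\end{theorem}

\noindent To prepare the proof, fix a routing $A$ with $\Phi(A)\le\Phi(A^\circ)$.
Then $c(A)\le c(A^\circ)+2\,\mst$.

\paragraph{Layers.} Let $t_0=0$ and $t_j=(1+\eps)^{j-1}$ for $j\ge1$. Let
$L=O(\eps^{-1}\log\Gamma)$ be the least index with $t_L\ge\Gamma$. For the
\emph{layers} $j=1,\dots,L$, define
\[
 w_j=t_j-t_{j-1},\qquad \rho_j=\frac{L\,w_j}{\eps},\qquad\text{and let}\qquad
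 W=\Bigl\lceil\frac{192\,L}{\eps^6}\Bigr\rceil .
\]
The function $t\mapsto r_t(B)$ is nonincreasing, is constant on $(0,1]$, and
vanishes for $t\ge\Gamma$. Its lower and upper Riemann sums therefore give
\begin{equation}\label{eq:riemann}
 \sum_jw_j\,r_{t_j}(B)\;\le\;g(B)\;\le\;(1+\eps)\sum_jw_j\,r_{t_j}(B).
\end{equation}

A component of $H_{t_j}(A)$ is \emph{small} if its diameter in the metric is at
most $\rho_j$, and \emph{large} otherwise. Every component is connected by the
edges of $F$, of $A$, and of a fixed minimum spanning tree that lie inside it.
So the diameters sum to at most $c(F)+c(A)+\mst\le\Gamma$, and at most
$\Gamma/\rho_j$ components are large.

Let $G_j$ arise from the complete graph on $V$ by contracting each small
component to a \emph{small node} and the union of the large components to a
single node. Let $\rk_j$ be graphic rank in $G_j$. Then
$r_{t_j}-\Gamma/\rho_j\le\rk_j\le r_{t_j}$. Since $\sum_jw_j/\rho_j=\eps$ and
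$g(B)\le\Gamma$, we obtain from~\eqref{eq:riemann} that
\begin{equation}\label{eq:layers}
 g(B)-2\eps\Gamma\;\le\;\sum_jw_j\rk_j(B)\;\le\;g(B).
\end{equation}

\paragraph{Marked walks.} In a \emph{marked walk}, every forward step is
\emph{marked} in some set of layers, and every \emph{gap} between consecutive
steps has a \emph{level} in $\{0,\dots,L\}$. There is no gap between the last and
the first step, even if the walk is closed. The gaps of level at least $j$ divide
the walk into \emph{$j$-blocks}. If a $j$-block has $\sigma_k$ marks in layer
$k$, its \emph{load} is $\sum_{k\ge j}(k-j+1)^2\sigma_k$. The marked walk is
\emph{admissible} if, for every layer $j$ and every $j$-block,
\begin{itemize}
\item[(A1)] the steps of the block that are marked in layer $j$ form a forest in
$G_j$, counting multiplicity, and
\item[(A2)] the block is a single step or has load at most $W$.
\end{itemize}
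If a marked walk $Z$ has $N_j$ marks in layer $j$ and $q_j$ gaps of level at
least $j$, its \emph{value} is
\[
 \val(Z)=\cost(Z)-\frac\lambda2\sum_jw_jN_j+3\sum_j\rho_jq_j .
\]
We call the last term the \emph{fee}. A gap of level $\ell$ contributes
$3Lt_\ell/\eps$ to it.

\begin{lemma}[Cutting]\label{lem:cut}
From an admissible closed marked walk $Z$ with $\val(Z)<0$ we can compute an
improving cycle in polynomial time.
\end{lemma}

\begin{proof}
Label each mark in layer $j$ by the $j$-block of $Z$ that contains it. We
maintain a family of closed walks, initially $\{Z\}$, and repeat the following
operation while possible.

Suppose that, for some $j$, one of the walks has three steps that are marked in
layer $j$ with distinct labels and have endpoints $u_1,u_2,u_3$ in the same small
node of $G_j$. Cut the walk at these three endpoints. Close each piece by an
unmarked forward step, unless it is already closed, and discard empty pieces. We
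call this a \emph{$j$-cut}. The closing steps exist because $u_1,u_2,u_3$ belong
to the commodity of the walk, and they cost at most $3\rho_j$ in total.

\emph{The number of cuts.} Fix a layer $j$. For a walk $Y$ of the family, let
$p(Y)$ be the number of labels of layer $j$ on it, and let
$\Psi=\sum_Y\max\{p(Y)-2,0\}$. Initially $\Psi\le q_j$. The marked steps of every
walk retain the cyclic order they had in $Z$. Hence, among the marks of layer $j$
on a walk, each label occupies a cyclic interval.

No cut increases $\Psi$. To see this, divide a cyclic sequence with $p$ labels
into two intervals, with $p_1$ and $p_2$ labels. At most two labels occur in
both, so $p_1+p_2\le p+2$. Since also $p_1,p_2\le p$,
\[
 \max\{p_1-2,0\}+\max\{p_2-2,0\}\le\max\{p-2,0\}.
\]
A cut in any layer distributes the marks as two such divisions do.

A $j$-cut decreases $\Psi$. If the walk has $p$ labels, the three chosen labels
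have cyclic distances $d_1,d_2,d_3\ge1$ with sum $p$. The pieces have at most
$d_1+1$, $d_2+1$ and $d_3+1$ labels, so they contribute at most $p-3$ instead of
$p-2$. Thus there are at most $q_j$ $j$-cuts, and the fee pays for all closing
steps.

\emph{The rank after cutting.} Decompose the final walks into cycles. Consider
one such cycle $C$ and a layer $j$. By~(A1), the steps of $C$ with a given label
form a forest in $G_j$, and every small node meets at most two of these forests.
Let $Q$ be a connected component of their union, with $s$ nodes. We claim that
$Q$ has at most $2(s-1)$ edges.

If $Q$ contains the node of the large components, each forest has at most as many
edges in $Q$ as it meets small nodes of $Q$, and the claim follows. Otherwise,
suppose that $h$ forests have edges in $Q$. For $h=1$ there are $s-1$ edges. For
$h\ge2$ there are at most $2s-h\le2(s-1)$, because each forest has fewer edges
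than nodes.

Hence $\rk_j$ of the forward steps of $C$ is at least half the number of its
marks in layer $j$. By~\eqref{eq:layers}, $\sum_Cg(C)\ge\frac12\sum_jw_jN_j$.
Therefore $\sum_C(\cost(C)-\lambda g(C))\le\val(Z)<0$, and one of the cycles is
improving.\qed
\end{proof}

\begin{lemma}[Comparison]\label{lem:compare}
Suppose that every admissible closed marked walk with at most $n$ steps has
nonnegative value. Then every routing $O$ satisfies
\[
 \Phi(A)+\tfrac\lambda2\,g(O)\le c(O)+\lambda f(\emptyset)+3\eps\Gamma .
\]
\end{lemma}

\begin{proof}
We turn the cycles of $\mathcal C(O)$ into admissible marked walks. For each
layer $j$, choose a maximum subset $I_j\subseteq O$ that is a forest in $G_j$,
and mark its arcs in layer $j$. Then (A1) holds for any choice of levels, and
\eqref{eq:layers} gives
\begin{equation}\label{eq:marks}
 g(O)-2\eps\Gamma\;\le\;\sum_jw_j|I_j|\;\le\;\Gamma .
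\end{equation}

Regard each cycle, started anywhere, as an $(L+1)$-block. For $j=L,\dots,1$,
divide every $(j+1)$-block greedily: begin a $j$-block with the next step, and
append further steps as long as the resulting load is at most $W$. The new
dividing gaps receive level $j$. Gaps that are never used receive level $0$. This
ensures~(A2).

The two $j$-blocks next to a gap of level exactly $j$ have total load greater
than $W$. So all cycles together have at most
$\frac2W\sum_{k\ge j}(k-j+1)^2|I_k|$ such gaps. Their fees sum to at most
\[
 \frac{3L}\eps\cdot\frac2W\sum_k|I_k|\,t_k\sum_{s\ge0}\frac{(s+1)^2}{(1+\eps)^s}
 \;\le\;\frac{6L}{\eps W}\cdot\frac{2\Gamma}\eps\cdot\frac{16}{\eps^3}
 \;\le\;\eps\Gamma .
\]
Here we used $t_k\le2w_k/\eps$, the bound~\eqref{eq:marks}, and
$\sum_{s\ge0}(s+1)^2x^s=\frac{1+x}{(1-x)^3}$. Summing the values of the cycles,
we get from~\eqref{eq:sum} and~\eqref{eq:marks} that
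\[
 0\;\le\;c(O)+\lambda f(\emptyset)-\Phi(A)
 -\tfrac\lambda2\bigl(g(O)-2\eps\Gamma\bigr)+\eps\Gamma .
\]
The lemma follows because $\lambda\le2$.\qed
\end{proof}

\noindent Condition (A2) serves to make the following lemma true. Its proof is in
Appendix~\ref{app:search}.

\begin{lemma}[Search]\label{lem:search}
For each commodity, an admissible closed marked walk of minimum value among those
with at most $n$ steps can be computed deterministically in time
$2^{O(W+L)}(n\Gamma)^{O(1)}$.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:threshold}]
Start with $A=A^\circ$. While Lemma~\ref{lem:search} finds a walk of negative
value for some commodity, apply the improving cycle given by Lemma~\ref{lem:cut},
and recompute the prices and the graphs $G_j$. By~\eqref{eq:move}, each round
decreases $\Phi$. The potential lies in $[0,\Gamma]$, and its denominator divides
that of $\lambda$, so there are $O(\Gamma)$ rounds. Each takes polynomial time,
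since $W+L=O(\eps^{-7}\log\Gamma)$. At termination, Lemma~\ref{lem:compare} is
the claimed inequality.\qed
\end{proof}

\section{The swapping problem}\label{sec:swap}

In each of our applications $\Gamma\le5\,\OPT$, which is polynomial in $n$ after
scaling. We prove the ratios up to $O(\eps)$; the theorems follow by rescaling
$\eps$.

\begin{proof}[of Theorem~\ref{thm:swap}]
Apply Theorem~\ref{thm:threshold} to the commodities $0,\dots,m$ with
$F=\emptyset$ and $\lambda=\frac23$. An optimal tour $O$ is a connected routing.
Thus $f(A\cup O)=0$, and both $c(A^\circ)$ and $f(\emptyset)=\mst$ are at most
$\OPT$. We obtain
\[
 c(A)+f(A)\;\le\;\OPT+\tfrac23\,\mst+3\eps\Gamma\;\le\;\bigl(\tfrac53+12\eps\bigr)\OPT .
\]
Lemma~\ref{lem:completion}, with an edge set $K$ of cost $f(A)$, yields a tour of
cost at most $(\frac53+\frac12+12\eps)\OPT=(\frac{13}6+12\eps)\OPT$.\qed
\end{proof}

\section{The stacker crane problem}\label{sec:crane}

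Now each type has one pickup and one delivery, and we call the arc between them a
\emph{request}. Let $\Delta$ be the total cost of the requests. The first of our
two candidates is the small-arcs algorithm of Frederickson, Hecht and Kim, whose
analysis is recalled in Appendix~\ref{app:completion}.

\begin{lemma}[\cite{FHK}]\label{lem:short}
A tour of cost at most $\frac32\OPT+\frac12\Delta$ can be found in polynomial
time.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:crane}]
For the second candidate, let $F$ be the set of requests, and apply
Theorem~\ref{thm:threshold} to commodity $0$ alone with $\lambda=\frac43$. The
empty legs $O$ of an optimal tour form a routing of cost $\OPT-\Delta$, and
$F\cup O$ is connected. Hence $f(A\cup O)=0$, $f(\emptyset)\le\OPT-\Delta$, and
$\Gamma\le4\,\OPT$. This gives
\[
 c(A)+2f(A)\;\le\;\tfrac73(\OPT-\Delta)+12\eps\,\OPT .
\]
The requests route the other commodities, so Lemma~\ref{lem:completion} yields a
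tour of cost at most $(\frac73+12\eps)\OPT-\frac43\Delta$. Give this bound weight
$\frac3{11}$ and the bound of Lemma~\ref{lem:short} weight $\frac8{11}$. Then
$\Delta$ cancels, and the cheaper candidate costs at most
$(\frac{19}{11}+4\eps)\OPT$.\qed
\end{proof}

\section{Bipartite TSP}\label{sec:bip}

Now $V=P_1\cup D_1$. As in~\cite{CM,FKTV}, we use matroid intersection to compute
a cheapest spanning tree $T$ of the complete bipartite graph on $P_1$ and $D_1$
in which every delivery has degree at most two. An optimal tour contains such a
tree, so $c(T)\le\OPT$.

The degrees of the deliveries sum to $2|D_1|-1$, so one of them is a leaf and the
others have degree two. Root $T$ at that leaf. Each delivery then has one child,
and each pickup has one parent. The edges from deliveries to their children
therefore form a perfect matching $M\subseteq T$. Both candidates route commodity
$1$ along $M$.

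\begin{proof}[of Theorem~\ref{thm:bip}]
The first candidate routes commodity $0$ along $M$ in the opposite direction.
Lemma~\ref{lem:completion} with $K=T\setminus M$ gives a tour of cost at most
\begin{equation}\label{eq:first}
 \tfrac32\OPT+c(M).
\end{equation}

For the second candidate, apply Theorem~\ref{thm:threshold} to commodity $0$ with
$F=M$ and $\lambda=\frac85$. Here $f(\emptyset)\le\OPT-c(M)$. An optimal tour
consists of two perfect matchings $O_1$ and $O_2$. Directed from deliveries to
pickups, each is a routing of commodity $0$; in particular $\Gamma\le5\,\OPT$. By
Lemma~\ref{lem:kruskal},
\[
 \sum_{r=1}^2\bigl(f(A)-f(A\cup O_r)\bigr)\;\ge\;f(A)-f(A\cup O_1\cup O_2)\;=\;f(A).
\]
Averaging the inequality of Theorem~\ref{thm:threshold} over $O_1$ and $O_2$, and
using $\lambda+\frac\lambda4=2$, we get
\[
 c(A)+2f(A)\;\le\;\tfrac12\OPT+\tfrac85\bigl(\OPT-c(M)\bigr)+15\eps\,\OPT .
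\]
Lemma~\ref{lem:completion} yields a tour of cost at most
$(\frac{21}{10}+15\eps)\OPT-\frac35c(M)$. Give this bound weight $\frac58$
and~\eqref{eq:first} weight $\frac38$. Then $c(M)$ cancels, and the cheaper
candidate costs at most $(\frac{15}8+10\eps)\OPT$.\qed
\end{proof}

\begin{thebibliography}{99}
\bibitem{AR} Alimi, M., Ruderer, M.: Improved approximation algorithms for
Multi-Path TSP and Ordered TSP. arXiv:2611.29809 (2026)
\bibitem{AH} Anily, S., Hassin, R.: The swapping problem. Networks 22(4),
419--433 (1992)
\bibitem{AMN} Armbruster, S., Mnich, M., N\"agele, M.: A
$(3/2+1/e)$-approximation algorithm for Ordered TSP. In: APPROX/RANDOM 2024,
1:1--1:18 (2024)
\bibitem{BCKN} Bodlaender, H.L., Cygan, M., Kratsch, S., Nederlof, J.:
Deterministic single exponential time algorithms for connectivity problems
parameterized by treewidth. Inf. Comput. 243, 86--111 (2015)
\bibitem{BFMS} B\"ohm, M., Friggstad, Z., M\"omke, T., Spoerhase, J.:
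Approximating traveling salesman problems using a bridge lemma. In: SODA 2025,
1166--1177 (2025)
\bibitem{CM} Chalasani, P., Motwani, R.: Approximating capacitated routing and
delivery problems. SIAM J. Comput. 28(6), 2133--2149 (1999)
\bibitem{Christofides} Christofides, N.: Worst-case analysis of a new heuristic
for the travelling salesman problem. Report 388, Carnegie-Mellon University
(1976)
\bibitem{EJ} Edmonds, J., Johnson, E.L.: Matching, Euler tours and the Chinese
postman. Math. Program. 5, 88--124 (1973)
\bibitem{FNW} Fisher, M.L., Nemhauser, G.L., Wolsey, L.A.: An analysis of
approximations for maximizing submodular set functions II. Math. Program. Study
8, 73--87 (1978)
\bibitem{FLPS} Fomin, F.V., Lokshtanov, D., Panolan, F., Saurabh, S.: Efficient
computation of representative families with applications in parameterized and
exact algorithms. J. ACM 63(4), Article 29 (2016)
\bibitem{FKTV} Frank, A., Korte, B., Triesch, E., Vygen, J.: On the bipartite
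travelling salesman problem. Technical report, Research Institute for Discrete
Mathematics, University of Bonn (1998)
\bibitem{FHK} Frederickson, G.N., Hecht, M.S., Kim, C.E.: Approximation
algorithms for some routing problems. SIAM J. Comput. 7(2), 178--193 (1978)
\bibitem{GR} Gabizon, A., Raz, R.: Deterministic extractors for affine sources
over large fields. Combinatorica 28(4), 415--440 (2008)
\bibitem{HZ} He, J., Zhang, G.: A better approximation algorithm for $k$-delivery
traveling salesman problem. arXiv:2611.40818 (2026)
\bibitem{KKO} Karlin, A.R., Klein, N., Oveis Gharan, S.: A (slightly) improved
approximation algorithm for metric TSP. In: STOC 2021, 32--45 (2021)
\bibitem{LMPS} Lokshtanov, D., Misra, P., Panolan, F., Saurabh, S.: Deterministic
truncation of linear matroids. ACM Trans. Algorithms 14(2), Article 14 (2018)
\bibitem{Lovasz} Lov\'asz, L.: Flats in matroids and geometric graphs. In:
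Combinatorial Surveys, 45--86. Academic Press (1977)
\bibitem{Serdyukov} Serdyukov, A.I.: On some extremal walks in graphs (in
Russian). Upravlyaemye Sistemy 17, 76--79 (1978)
\bibitem{TZ} Traub, V., Zenklusen, R.: Local search for weighted tree
augmentation and Steiner tree. In: SODA 2022, 3253--3272 (2022)
\bibitem{ZX} Zhao, J., Xiao, M.: Improved approximations for dial-a-ride
problems. arXiv:2601.21652 (2026)
\end{thebibliography}

\appendix

\section{Completion: proofs of Lemmas~\ref{lem:completion} and~\ref{lem:short}}
\label{app:completion}

\begin{proof}[of Lemma~\ref{lem:completion}]
Compute a cheapest edge multiset $J$ such that all degrees in $K\uplus J$ are
even~\cite{EJ}. One feasible choice is $K$ itself. Two more are obtained by
cutting an optimal tour at the odd-degree vertices of $K$ and taking alternate
segments. Hence $c(J)\le\min\{c(K),\frac12\OPT\}$. Orient $K\uplus J$ with equal
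in- and out-degrees and add it to $A_0$. The result is a connected routing, which
we again call $A$.

Form a digraph with a node $(v,i)$ for every commodity $i$ and every $v\in V_i$,
and place the arcs of $A_i$ on the nodes $(\cdot,i)$. For $i\ge1$, add a
\emph{service arc} from $(v,0)$ to $(v,i)$ for each $v\in P_i$, and from $(v,i)$
to $(v,0)$ for each $v\in D_i$. The service arcs cancel the imbalances $b_i$.
They also join the two copies of each vertex, so the digraph is connected and has
an Euler tour.

Between a service arc entering the nodes $(\cdot,i)$ with $i\ge1$ and the next
service arc, the Euler tour stays on these nodes. Thus every pickup of type $i$
is followed by a delivery of type $i$, and listing $V$ in the order of the
service arcs gives a tour. By the triangle inequality, it costs no more than the
routing.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:short}]
Contract every request. The empty legs of an optimal tour become a Hamiltonian
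cycle of cost $\OPT-\Delta$. A minimum spanning tree and a cheapest parity
correction in the contracted multigraph therefore form a connected multigraph $H$
with even degrees and $c(H)\le\frac32(\OPT-\Delta)$.

Undo the contractions. The two ends of each request have degrees of equal parity
in $H$. Let $R$ be the set of requests with odd ends, and orient $H\uplus R$ with
equal in- and out-degrees. After reversing all arcs if necessary, the requests
that point the wrong way have total cost at most $c(R)/2$.

Route commodity $0$ on the arcs of $H$, on two reversed copies of each request of
$R$ that points the wrong way, and on one reversed copy of each request outside
$R$. Together with all requests, these arcs are balanced and connected. They form
a routing of cost at most $c(H)+2\Delta\le\frac32\OPT+\frac12\Delta$. Apply
Lemma~\ref{lem:completion} with $K=\emptyset$.\qed
\end{proof}

\section{The dynamic program: proof of Lemma~\ref{lem:search}}\label{app:search}

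\paragraph{Short vectors for forests.} Number the nodes of $G_j$ by distinct
integers in $\{1,\dots,n\}$, and let $\xi=n^W+2$. To a forward step $a$ from node
$x$ to node $y$, assign
\[
 z_j(a)=(\xi^{rx}-\xi^{ry})_{r=1,\dots,W}\in\mathbb{Z}^W .
\]
These vectors have encoding length polynomial in $n$ and $W$. We claim that
$s\le W$ steps form a forest in $G_j$ if and only if their vectors are linearly
independent.

A cycle in $G_j$ gives a vanishing signed sum. Conversely, let $N$ be the
node--arc incidence matrix of a forest with $s$ arcs. It has rank $s$, and its
minors lie in $\{0,\pm1\}$. The first $s$ coordinates of the vectors form the
matrix $XN$, where $X=(\xi^{rx})_{r\le s,\,x}$. By the Cauchy--Binet formula,
$\det(XN)=\sum_I\det X_I\,\det N_I$, where $I=\{x_1<\dots<x_s\}$ ranges over the
sets of $s$ nodes.

As a polynomial in $\xi$, $\det X_I$ has leading term $\xi^{\sum_rrx_r}$. The
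sets with $\det N_I\ne0$ are the bases of a matroid, and the greedy basis is at
least as large as every other in each coordinate $x_r$. Its term alone has the
highest degree. So $\det(XN)$ is a nonzero integer polynomial whose coefficients
have absolute values summing to at most $\binom ns\,s!\le n^W$. It cannot vanish
at $n^W+2$, which proves the claim.

\paragraph{Profiles.} Let $1\le j\le L+1$. A \emph{$j$-piece} is an admissible
marked walk all of whose gaps have level less than $j$. For a $j$-piece $P$, let
$S_k(P)$ be the sequence of its steps marked in layer $k$. Its \emph{profile} is
$(\sigma_j,\dots,\sigma_L)$, where $\sigma_k=|S_k(P)|$. Using exterior products,
we assign to it the vector
\[
 \psi_j(P)=\bigotimes_{k=j}^L\ \bigwedge_{a\in S_k(P)}z_k(a)
 \;\in\;\bigotimes_{k=j}^L\Lambda^{\sigma_k}(\mathbb{Q}^W).
\]
Empty products are $1$. The coordinates of $\psi_j(P)$ are products of minors.

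If $P$ has at least two steps, then (A2) gives
$\sum_{k\ge j}(k-j+1)^2\sigma_k\le W$. So there are at most $2^{W+L}$ profiles.
Moreover, $\binom W\sigma\le(eW/\sigma)^\sigma$, and this bound increases with
$\sigma$ on $(0,W]$. The space containing $\psi_j(P)$ therefore has dimension
\[
 \prod_{k=j}^L\binom W{\sigma_k}\;\le\;\prod_{r\ge1}(er^2)^{W/r^2}
 =\exp\Bigl(W\sum_{r\ge1}\frac{1+2\ln r}{r^2}\Bigr)\;\le\;e^{4W}.
\]

\paragraph{The table.} For $j=1,\dots,L+1$ and $p=1,\dots,n$, we compute a family
$\Fc_{j,p}$ of $j$-pieces with $p$ steps. The family $\Fc_{j,1}$ consists of all
admissible marked single steps. There are at most $n^22^L+\Gamma$ of these, since
$|A|\le c(A)\le\Gamma$. For $p\ge2$, the \emph{candidates} are
\begin{itemize}
\item the members of $\Fc_{j-1,p}$, if $j\ge2$, and
\item all admissible concatenations of a member of $\Fc_{j,p'}$ and a member of
$\Fc_{j,p-p'}$, for $1\le p'<p$, at a gap of level $j-1$.
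\end{itemize}
Group the candidates by first vertex, last vertex and profile. Scan each group in
order of nondecreasing value, and keep a candidate if its vector $\psi_j$ is not
in the span of those already kept in that group. The kept candidates form
$\Fc_{j,p}$. There are at most $n^22^{W+L}e^{4W}$ of them, so the table is
computed within the stated time.

\paragraph{Correctness.} Every subwalk of an admissible marked walk is
admissible. We prove the following statement by induction on $(j,p)$ in
lexicographic order.

\begin{quote}
Let $Z$ be admissible, and let $P$ be a subwalk with $p$ steps. Suppose that the
gaps inside $P$ have level less than $j$, and that the at most two gaps bordering
$P$ have level at least $j-1$. Then $P$ can be replaced by a member of
$\Fc_{j,p}$ with the same endpoints, so that $Z$ stays admissible and its value
does not increase.
\end{quote}

For $p=1$, we already have $P\in\Fc_{j,1}$. Let $p\ge2$. If some gap inside $P$
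has level $j-1$, split $P$ there and apply the induction hypothesis to the two
parts in turn. Otherwise $j\ge2$, and we apply the hypothesis for $(j-1,p)$. In
either case we may now assume that $P$ is a candidate for $\Fc_{j,p}$. Then
$\psi_j(P)$ is a linear combination of vectors $\psi_j(P')$, where the $P'$ are
kept members of the same group with $\val(P')\le\val(P)$.

For each layer $k\ge j$, the subwalk $P$ lies in a single $k$-block of $Z$. Let
$y_k$ be the exterior product of the vectors $z_k(a)$ over the steps $a$ of this
block that lie outside $P$ and are marked in layer $k$. By~(A2), the block has at
most $W$ marks in layer $k$. Consider the linear map defined by
\[
 \bigotimes_{k=j}^Lx_k\;\longmapsto\;\bigotimes_{k=j}^L(x_k\wedge y_k).
\]
By~(A1) and the claim on forests, it is nonzero on $\psi_j(P)$. It is therefore
nonzero on one of the vectors $\psi_j(P')$. Replace $P$ by this $P'$.

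For $k\ge j$, the affected $k$-block satisfies (A1) by the choice of $P'$. It
satisfies (A2) because its load and its number of steps are unchanged. For $k<j$,
the bordering gaps separate $k$-blocks, so every $k$-block is either unchanged or
a block of the admissible walk $P'$. The value of $Z$ changes by
$\val(P')-\val(P)\le0$. This completes the induction.

Finally, take $j=L+1$ and $P=Z$. The statement shows that
$\bigcup_{p\le n}\Fc_{L+1,p}$ contains an admissible closed marked walk of
minimum value, which proves Lemma~\ref{lem:search}.\qed

\end{document}
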